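\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dt}{{\rm d}t}
\newcommand{\dr}{{\rm d}r}
\newcommand{\eps}{\epsilon}
\newcommand{\polylog}{{\rm polylog}}
\newcommand{\e}{{\rm e}}
\newcommand{\ex}[1]{{\rm E}[#1]}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ord}{{\tt A}}
\newcommand{\rand}{{\tt B}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{How heavy is the tail of backtracking on random graphs?\\
A proof of the power law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The running times of backtracking algorithms often appear to follow power laws. Jia and Moore studied two versions of the Davis-Putnam-Logemann-Loveland (DPLL) algorithm for 3-coloring $G(n,c/n)$ with $1<c<c^*=3.847...$ They proved that the number $b$ of backtracks is exponential with positive probability, and conjectured that its distribution decays as $b^{-1}$. We prove this law, for the binned distribution, over an exponentially wide range. For the version that branches on a random vertex, $\Pr[L\le b\le KL]=\Theta(1/n)$ for all fixed $K>1$ and $\eps>0$, uniformly for $2^{\eps n}\le L\le 2^{\beta n}$, where $\beta=\beta(c)>0$. For the version with a fixed vertex order, every interval $[L,2L]$ with $2\le L\le 2^{\beta n}$ has probability $\Omega(1/n)$, which again forces the exponent to be $1$. For the first version we also calculate the exact weight of the exponential tail. It is less than $1/2$ for every $c<c^*$, and the median number of backtracks is bounded.
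\end{abstract}

\section{Introduction}

Two runs of a randomized backtracking algorithm can differ in length by many orders of magnitude. Experiments on Graph Coloring and other constraint satisfaction problems suggest that the running time has a power-law tail~\cite{GSC,HW}, and this is a standard reason for restarting a search that has gone on too long.

Jia and Moore~\cite{JM} examined this phenomenon for 3-coloring the random graph $G(n,p=c/n)$. Write $P_c(b)$ for the probability of exactly $b$ backtracks. From their experiments with two versions of DPLL they conjectured that $P_c(b)\sim b^{-1}$ up to an exponential cutoff. Their main theorem concerns $1<c<c^*$, where $c^*=3.847...$ solves $c-\ln c=5/2$. It states that $\Pr[b>2^{\beta n}]\ge q$ for some constants $\beta,q>0$. This shows that the tail is heavy, but it determines neither its shape nor its weight.

Power laws have been derived in abstract models of search trees~\cite{CGS} and of backdoor variables~\cite{WGS}. Gomes, Fern\'andez, Selman and Bessi\`ere~\cite{GFSB} related them to the observed depths of inconsistent subtrees. For actual algorithms on random instances there are exponential lower bounds~\cite{ABM,BCMM} and calculations of the expected size of the search tree~\cite{Monasson}. We know of no earlier proof of a power law for DPLL on a standard random ensemble, and \cite{JM} remains the closest result.

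We use the two algorithms of~\cite{JM}. Each uncolored vertex keeps a list of the colors not used on its neighbors, and is a \emph{$k$-color vertex} if this list has size $k$. A 1-color vertex is colored at once. When there is none, algorithm \ord\ branches on the first 2-color vertex in a random order fixed in advance, while algorithm \rand\ draws a fresh uniformly random 2-color vertex each time. A fair coin decides which color is tried first. If all uncolored vertices have three colors, we give a random one a random color; by symmetry no other color need be tried. We count one backtrack for each dead end, that is, each time a list becomes empty.

Our main theorem gives the shape of the tail.

\begin{theorem}
\label{thm:main}
For each $1<c<c^*$ there is a $\beta>0$ such that the following hold on $G(n,c/n)$.
\begin{enumerate}
\item[(a)] For algorithm \rand, and any fixed $\eps>0$ and $K>1$,
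\[ \Pr[L\le b\le KL]=\Theta(1/n) \quad\mbox{uniformly for } 2^{\eps n}\le L\le 2^{\beta n} \enspace . \]
\item[(b)] For algorithm \ord,
\[ \Pr[L\le b\le 2L]=\Omega(1/n) \quad\mbox{uniformly for integers } 2\le L\le 2^{\beta n} \enspace . \]
\end{enumerate}
\end{theorem}
For \rand, then, the average of $P_c(b)$ over a bin $[L,KL]$ is $\Theta(1/(nL))$, however close $K$ is to $1$. For \ord\ the average over $[L,2L]$ lies between $\Omega(1/(nL))$ and the trivial bound $1/L$, so it is $L^{-1+o(1)}$ for every superpolynomial $L\le2^{\beta n}$. Adding up $\Theta(n)$ disjoint bins recovers the theorem of Jia and Moore. Our methods also give the total weight of the tail.

\begin{theorem}
\label{thm:mass}
Let $1<c<c^*$, let $\lambda=(2/3)c(1-t-\e^{-ct})$, let $t_0$ be its positive zero, and put
\begin{equation}
\label{eq:nu}
\nu=\int_0^{t_0}\dt\,\frac{c\lambda^2}{2(4-\lambda^2)} \enspace .
\end{equation}
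For every $\xi>0$ there are constants $K,\beta>0$ such that, for algorithm \rand\ and large $n$,
\[ \Pr[b\le K]\ge \e^{-\nu}-\xi \qquad\mbox{and}\qquad \Pr[b>2^{\beta n}]\ge 1-\e^{-\nu}-\xi \enspace . \]
\end{theorem}
Thus for \rand\ the supremum of the constants $q$ allowed in the theorem of~\cite{JM} is exactly $1-\e^{-\nu}$. Since $\lambda<1$ and $t_0<1$, we have $\nu<c^*/6<\ln 2$, so the median of $b$ is $O(1)$ for every $c<c^*$. In contrast, $P_c(0)$ tends to zero as $c\to c^*$~\cite{JM}.

Our starting point is a heuristic in~\cite{JM}. A triangle of red-green vertices makes a whole subtree fail. If it appears at a roughly uniform depth, and the subtree's size is exponential in that depth, then $\ln b$ is roughly uniform. Two things stand in the way of a proof. Once the search has backtracked, the uncolored graph is no longer uniformly random. Moreover, we need to control the size of an exponentially large tree to within a constant factor.

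We handle the first problem by showing that a search which has backtracked little cannot reach states that are very unlikely on its first branch. This lets us follow the search until the uncolored graph breaks into small components, almost all of them trees. From then on, the logarithm of the size of a failing subtree changes in steps that are typically bounded. It cannot linger at any scale, which gives the upper bound. It also has a constant chance of landing on any prescribed scale, which gives the lower bound.

Section~\ref{sec:mass} follows the search until the graph breaks up, and proves Theorem~\ref{thm:mass}. Section~\ref{sec:power} proves Theorem~\ref{thm:main}, and Section~\ref{sec:dis} describes what remains open. Throughout, $c$ is fixed, $n$ is large, and we ignore rounding. The letters $C$ and $\alpha$ denote positive constants whose values may change.

\section{The probability of success with bounded backtracking}
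\label{sec:mass}

\subsection{The first branch and differential equations}

As in~\cite{AchMoore}, a \emph{round} consists of coloring the branching vertex and then coloring 1-color vertices until none remain. It \emph{fails} if a list becomes empty. The search tree has a \emph{node} for each sequence of successful rounds, and a dead end for each failed round. The \emph{instance} at a node is the graph induced by the uncolored vertices, together with their lists. The node is \emph{colorable} if this instance has a proper list coloring.

At a node, let $T$ be the number of colored vertices and $S$ the number of 2-color vertices. The node has two children if $S>0$. A 2-color vertex is \emph{dangerous} if at least one of its colors starts a failing round, and $D$ denotes the number of dangerous vertices.

The \emph{first branch} is the path that always takes the color tried first. For \rand\ it is the greedy heuristic of Achlioptas and Molloy~\cite{AchMolloy}. It never examines a pair of uncolored vertices, so given its history the uncolored graph is distributed as $G(n',p)$, where $n'=n-T$. We begin with an estimate for such graphs. It combines witnesses like the bicycles of~\cite{CR} with a moment bound in the style of~\cite{AN}.

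\begin{lemma}
\label{lem:moments}
Give each vertex of $G(n',p)$, where $n'\le n$, a fixed list of two or three colors, and let $\ell<1$.
\begin{enumerate}
\item[(i)] If each color appears in at most $\ell n/c$ of the 2-color lists, then $\ex{\e^{\alpha D}}\le C$, where $\alpha$ and $C$ depend only on $c$ and $\ell$. As $\ell\to0$ we may take $\alpha\to\infty$, and $\ex{D}=O(\ell^2)$.
\item[(ii)] If $n'p\le\ell$, the number $U$ of vertices in components containing a cycle satisfies $\ex{\e^{\alpha U}}\le C$, where $\alpha$ and $C$ depend only on $\ell$.
\end{enumerate}
\end{lemma}

\pf
A \emph{literal} is a pair $(v,a)$, where $v$ is a 2-color vertex and $a$ is in its list. There are at most $3\ell n/c$ literals. Draw an arc $(v,a)\to(w,a')$ if $vw$ is an edge and $w$ has list $\{a,a'\}$.

In a failing round, consider the first uncolored vertex $z$ to lose two colors during that round. Until then, only 2-color vertices have been colored, along a tree of arcs. So a dangerous vertex $v$ has a \emph{witness}. This is a tree on distinct vertices, made of two directed paths that start at a literal of $v$ and have different ends, together with a further vertex $z$ adjacent to both ends. In particular, a round in a tree component never fails.

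Give a structure with $k$ edges the weight $p^k$. A witness with $k\ge3$ vertices has $k$ edges and one of at most $k^2$ shapes. The total weight of all possible such witnesses is therefore at most
\[ k^2\cdot 3(\ell n/c)^{k-1}\cdot n\cdot p^k=3ck^2\ell^{k-1} \enspace . \]
Summing over $k$ gives $\ex{D}=O(\ell^2)$.

Now take an $m$-tuple of dangerous vertices and process them in order, building up a vertex set $V$ that is initially empty. For the next vertex $v$, one of three cases holds.
\begin{enumerate}
\item We have $v\in V$. There are $|V|$ choices, and we add nothing to $V$.
\item Some witness for $v$ avoids $V$. We add its vertices.
\item Otherwise, following a witness until it first meets $V$ gives a directed path from $v$ with $k\ge1$ vertices outside $V$, whose last vertex has an edge to $V$. These structures have total weight at most $3\ell^k|V|$. We add the path.
\end{enumerate}
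No edge is used twice, since each has an endpoint that was new when it was added. Put $w(0)=1$, and $w(k)=3\ell^k+3ck^2\ell^{k-1}{\bf 1}_{k\ge3}$ for $k\ge1$. Choose $\theta>0$ with $\ell\e^\theta<1$, and let $W=\sum_k w(k)\e^{\theta k}$. Using $x^m\le m!\,\theta^{-m}\e^{\theta x}$, we get
\[ \ex{D^m}\le\sum_{k_1,\ldots,k_m\ge0}\Bigl(1+\sum_i k_i\Bigr)^m\prod_i w(k_i)\le m!\,\e^\theta\,(W/\theta)^m \enspace . \]
Hence $\ex{\e^{\alpha D}}\le2\e^\theta$ for $\alpha=\theta/(2W)$. For any fixed $\theta$ we have $W\to1$ as $\ell\to0$, which completes (i).

For (ii), let a witness be a cycle together with a path from $v$ to it. The same argument applies, with weights $k\ell^k$ and $\ell^k|V|$ in the second and third cases.
\qed

The trajectory of the first branch is described by~\cite{AchMolloy,JM}
\[ s_3(t)=\e^{-ct},\qquad s_2(t)=1-t-\e^{-ct},\qquad \lambda(t)=\frac23\,c\,s_2(t) \enspace , \]
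where $t=T/n$. The condition $c<c^*$ says that $\max_t\lambda<1$, and we fix $\lambda_*$ with $\max_t\lambda<\lambda_*<1$. Since $s_2(1-1/c)=1/c-\e^{1-c}>0$, we can also fix $t_1$ with
\[ 1-1/c<t_1<t_0 \enspace . \]
At time $t_1$ there are still $\Theta(n)$ 2-color vertices, but the uncolored graph has mean degree $c(1-t_1)<1$. By concavity there is a $\kappa>0$ such that $s_2(t)\ge2\kappa t$ for $0\le t\le(t_0+t_1)/2$.

Let $\eta>0$ be a small constant. Call a node \emph{regular} if
\begin{enumerate}
\item[(R1)] the round leading to it colored at most $n^{1/10}$ vertices;
\item[(R2)] $S\le2c\max(T,\sqrt n)$, and $S\ge\kappa T$ if $T\ge\sqrt n/2$;
\item[(R3)] the number of 3-color vertices, the number of vertices with each 2-color list, and the depth of the node are within $\eta n$ of $s_3(t)n$, $s_2(t)n/3$ and $n\int_0^t(1-\lambda)$ respectively;
\item[(R4)] $D\le n^{1/10}$.
\end{enumerate}
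We need the known trajectory with an explicit error probability.

\begin{lemma}
\label{lem:regular}
With probability $1-O(\exp(-n^{1/20}))$, every node on the first branch of \rand\ is regular, until the branch fails or passes its first node with $T\ge t_1n$.
\end{lemma}

\pf
After $T$ steps, the number of 3-color vertices is stochastically dominated by ${\rm Bin}(n,(1-p)^T)$, and $S$ is dominated by ${\rm Bin}(nT,p)$. Chernoff bounds give (R2). If a round starts at a node satisfying (R3), then until it has touched $\eta n$ vertices, the number of 1-color vertices created per step is dominated by a binomial with mean $\lambda_*$. So the round touches more than $n^{1/10}$ vertices with probability $\exp(-\Omega(n^{1/10}))$. This gives (R1) as long as (R3) holds.

For (R3) we use the following case of Wormald's theorem~\cite[Theorem 5.1]{Wormald}. Suppose each of $O(n)$ steps changes a fixed number of counts by at most $n^{1/10}$, except with probability $\exp(-\Omega(n^{1/10}))$. Suppose the expected changes are within $O(n^{-1/2})$ of Lipschitz functions of the rescaled counts. Then, with probability $1-\exp(-\Omega(n^{1/10}))$, the counts stay within $O(n^{9/10})$ of the values given by the corresponding differential equations, while these remain inside the Lipschitz domain.

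Our equations are singular at $S=0$, so we start them at $t=\zeta$ for a small constant $\zeta$. Until then, (R2) shows that the errors in (R3) are $O(\zeta n)$. Let $x_an$ be the number of 2-color vertices lacking color $a$, and let $s=\sum_a x_a$. By the branching process calculation of~\cite{AchMoore}, the expected numbers of vertices given each color in a round form the vector $k=(I-M)^{-1}\phi$. Here $\phi_a=(1-x_a/s)/2$, $M_{aa}=0$, and $M_{aa'}=cx_{a''}$ for distinct $a,a',a''$. The equations, in the rescaled depth $r$, are
\[ \frac{\dt}{\dr}=\sum_a k_a,\qquad \frac{{\rm d}s_3}{\dt}=-cs_3,\qquad
\frac{{\rm d}x_a}{\dr}=cs_3k_a-cx_a\sum_{a'\ne a}k_{a'}-\frac{x_a}{s} \enspace . \]
The imbalance $d_a=x_a-s/3$ therefore obeys
\[ \frac{{\rm d}d}{\dr}=-\Bigl(1+\frac{cs_3}{2}\Bigr)\frac ds+O(\|d\|) \enspace , \]
with a constant independent of $\zeta$. The singular term only shrinks $d$, so Gronwall's inequality keeps $\|d\|=O(\zeta)$. Since $s=1-t-s_3$ and $\dr/\dt=1-(2/3)cs+O(\|d\|)$, all the errors in (R3) remain $O(\zeta n)$. Taking $\zeta$ small proves (R3). Finally, (R4) follows from Lemma~\ref{lem:moments} with $\ell=\lambda_*$ and a union bound.
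\qed

We also quote the following from~\cite[Theorem 1.2 and Section 2.1]{JM}, which builds on~\cite{AchMolloy}. We use it only for the lower bounds in Theorem~\ref{thm:main}.

\begin{lemma}[Jia and Moore]
\label{lem:JM}
For both \ord\ and \rand, the first branch colors the whole graph with probability bounded away from zero. Given that it does, with high probability its first node with $T\ge t_1n$ has $s_3(t_1)n+o(n)$ 3-color vertices and $s_2(t_1)n/3+o(n)$ vertices with each 2-color list.
\end{lemma}

\subsection{From the first branch to the whole search}

We may draw the branching vertex at every node of the full search tree in advance, along with the color at each node that has one child. What remains random is the order of the two children at the other nodes. The next lemma is our main tool. Its way of weighting paths is familiar from~\cite{Knuth,PPZ}.

\begin{lemma}
\label{lem:transfer}
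Let $\cB$ be a set of nodes that may depend on the graph and the tree, but not on the order of children. Let $\pi$ be the probability that the first branch meets $\cB$. For each integer $j\ge1$, the probability that the search visits $\cB$ after at most $j$ backtracks is at most
\[ 16^j\pi+\e^{-j/2} \enspace . \]
\end{lemma}

\pf
The bound is linear in $\pi$, so we may fix the graph and the tree. We may also assume that no node of $\cB$ lies below another. Call a node \emph{live} if its subtree meets $\cB$. For $u\in\cB$, let $\pi(u)$ be the probability that the first branch reaches $u$. Let $J(u)$ be the number of ancestors of $u$ that have two children, only one of them live.

The first node of $\cB$ in depth-first order is determined by the coins at the nodes with two live children, and it equals $u$ with probability $2^{J(u)}\pi(u)$. So the probability that it has $J\le4j$ is at most $16^j\pi$. Given that it equals $u$, the coins at the $J(u)$ ancestors above are still fair and independent. Each coin that favors the child which is not live either costs a backtrack or ends the search. If $J(u)>4j$, the search therefore reaches $u$ within $j$ backtracks with probability at most $\Pr[{\rm Bin}(4j,1/2)\le j]\le\e^{-j/2}$.
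\qed

Let $u^*$ be the first node with $T\ge t_1n$ that the search visits, and let $b^*$ be the number of backtracks before this visit. Let $U$ be the number of vertices in the components at $u^*$ that contain a cycle.

\begin{lemma}
\label{lem:arrival}
Consider algorithm \rand. There is a $\beta_0>0$ such that for every $\eps>0$ there are a $\delta>0$ and an event $\cG$ of probability $1-O(1/n)$ with the following properties.
\begin{enumerate}
\item[(i)] On $\cG$, the node $u^*$ exists, every node visited up to $u^*$ is regular, and $b^*\le2n^{1/25}$. Moreover, $\Pr[\cG,\ b^*>x]=O(x^{-25})$.
\item[(ii)] $\ex{U^4{\bf 1}_\cG}=O(1)$.
\item[(iii)] On $\cG$, any $\delta n$ vertices of the instance at $u^*$ lie in components of total size at most $\eps n/2$.
\item[(iv)] On $\cG$, if $u^*$ is not colorable then $b>2^{\beta_0n}$.
\end{enumerate}
\end{lemma}

\pf
(i) Let $X$ count the visited nodes whose branching vertex is dangerous. The number of backtracks so far is at most $2X$. Stop the search when it reaches $u^*$ or an irregular node, or when $X$ reaches $n^{1/25}$. By Lemmas~\ref{lem:regular} and~\ref{lem:transfer}, it stops at an irregular node with probability $o(1/n)$.

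A failed binary subtree has fewer nodes than dead ends. So once $T$ has reached $\sqrt n$, properties (R1) and (R2) show that the stopped search abandons at most $2n^{1/25}$ nodes, and that $T$ never falls more than $n^{1/5}$ below its earlier maximum. In particular, the search cannot terminate before we stop it. It therefore suffices to prove that
\begin{equation}
\label{eq:X}
\Pr[X\mbox{ reaches }x]=O(x^{-25})\qquad\mbox{for }x\le n^{1/25} \enspace ,
\end{equation}
and that with probability $1-O(1/n)$ we have $X=0$ until $T$ reaches $\sqrt n$. We may assume that $x$ is large.

While $X=0$ the search follows the first branch. By Lemma~\ref{lem:moments} with $\ell=cS/n$, a node on that branch picks a dangerous vertex with probability $\ex{D}/S=O(S/n^2)$. Using (R2), for small $s\ge n^{-1/2}$ we get
\begin{equation}
\label{eq:early}
\Pr[X>0\mbox{ before $T$ reaches }sn]=O(s^2) \enspace .
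\end{equation}
This proves the second assertion. For the first, take $s=x^{-25/2}$.

Choose thresholds $sn=m_0<m_1<\cdots<m_I=t_1n$. \emph{Stage $i$} runs from the first time $T\ge m_{i-1}$ to the first time $T\ge m_i$. For a node $u$, let $\Lambda_i(u)$ be the sum of $D/S$ over the regular nodes with $m_{i-1}\le T<m_i$ on the path to $u$, including $u$. Let $D_m$ be the value of $D$ at the regular node of the first branch with $T=m$, or zero if there is no such node. On the first branch,
\[ \Lambda_i\le\sum_{m_{i-1}\le m<m_i}\frac{D_m}{\kappa m} \enspace . \]
Lemma~\ref{lem:moments} gives $\ex{\e^{\alpha D_m}}\le C$ throughout the stage. If $\ln(m_i/m_{i-1})\le\kappa\alpha/100$, the coefficients in this sum total at most $\alpha/50$. Jensen's inequality then gives, on the first branch,
\begin{equation}
\label{eq:Lambda}
\ex{\e^{50\Lambda_i}}\le C \enspace .
\end{equation}
By (R2), we can take $\alpha$ to be any large constant while $m/n$ is below a suitable positive constant. The remaining range needs only $O(1)$ stages. So we can arrange both~\eqref{eq:Lambda} and $2^I\le\sqrt x$, with $C$ independent of $x$ and $n$.

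Suppose $X=0$ when stage 1 begins, and $X$ later reaches $x$. Then for some $i$, with $Y=2^{i-1}\sqrt x$, the count $X$ rises from below $Y$ to $2Y$ during stage $i$. Given the graph and the past, a newly visited node increases $X$ with probability $D/S$. Let $\Sigma$ be the sum of these probabilities since the stage began, and let $X'$ be the increase in $X$. Then $\exp(X'-2\Sigma)$ is a supermartingale, so $X'$ reaches $Y$ while $\Sigma\le Y/4$ with probability at most $\e^{-Y/2}$.

All but $O(n^{1/5})$ of the terms in $\Sigma$ also occur in $\Lambda_i(u)$, where $u$ is the current node. Each term is $O(n^{-2/5})$ by (R2) and (R4). So in the remaining case the search visits a node with $\Lambda_i>Y/4-1$ after at most $4Y$ backtracks. By~\eqref{eq:Lambda} and Lemma~\ref{lem:transfer}, this has probability at most
\[ 16^{4Y}C\e^{-50(Y/4-1)}+\e^{-2Y}=O(\e^{-Y}) \enspace . \]
Summing over $i$ gives $O(\e^{-\sqrt x/2})$. Together with~\eqref{eq:early}, this proves~\eqref{eq:X}.

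(ii) On the first branch, $\Pr[U>x]\le C\e^{-\alpha x}$ by Lemma~\ref{lem:moments}(ii). Apply Lemma~\ref{lem:transfer} with $j=\alpha x/6$, and use (i) to bound the probability that $b^*>j$. This gives $\Pr[\cG,\ U>x]=O(x^{-25})$.

(iii) Put $k=\eps n/2$. On the first branch, the components meeting a given set of $\delta n$ vertices have total size above $k$ with probability at most $\Pr[{\rm Bin}(kn',p)\ge k-\delta n]$. Since $n'p\le c(1-t_1)<1$, this is at most $\e^{-\alpha k}$ for all small $\delta$, with $\alpha$ independent of $\delta$. For small enough $\delta$, a union bound over the sets leaves probability $\e^{-\Omega(n)}$. Now apply Lemma~\ref{lem:transfer} with $j=2n^{1/25}$.

(iv) Include in $\cG$ property (iii) for $\eps=\kappa t_1$, and let $\delta_1$ be the resulting constant. A round affects only one component, so every node within $d=\delta_1n$ levels below $u^*$ has $S\ge\kappa t_1n/2$. Such a node branches in one of the tree components of $u^*$ with probability at least $1-q$, where $q=2U/(\kappa t_1n)$, and then both of its rounds succeed.

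These levels therefore dominate a Galton-Watson process with two children with probability $1-q$ and none otherwise. If $q\le1/10$, its $d$th generation divided by its mean $(2-2q)^d$ has variance $O(q)$. By Chebyshev's inequality it exceeds $2^{d/2}$ except with probability $O(U/n)$, a bound which is trivial if $q>1/10$. If $u^*$ is not colorable, the search explores its entire subtree. We take $\beta_0=\delta_1/2$ and remove from $\cG$ the event that $u^*$ is not colorable and $b\le2^{\beta_0n}$. By (ii), this event has probability $O(1/n)$.
\qed

\subsection{Proof of Theorem~\ref{thm:mass}}

Call a cycle \emph{bad} if it is odd and all its vertices have the same 2-color list. A connected graph with at most one cycle, and with lists of size at least two, is colorable unless it has a bad cycle~\cite{ERT}. We show that every failure not caused by a bad cycle is repaired by trying the other color, much as in the limited backtracking of Frieze and Suen~\cite{FS}. We then count encounters with bad cycles.

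Fix a small $s>0$ and a large $K$. We follow the search from the first time $T\ge sn$ until it reaches $u^*$. We give up if it backtracked before we started, backtracks more than $K$ times, or visits an irregular node. By~\eqref{eq:early} and Lemma~\ref{lem:arrival}, this has probability $O(s^2+K^{-25})+o(1)$. Since regularity holds with high probability for every fixed $\eta$, we may let $\eta\to0$ slowly.

Reveal the edges at a vertex when it is first colored. Pairs of vertices that have never been colored then remain independent. At a node, let $\Gamma$ be the graph of revealed edges between uncolored vertices. \emph{Mark} each uncolored vertex that was once colored, its uncolored neighbors, and each vertex that became a 2-color vertex in the last $K$ rounds of the current branch.

A round has an \emph{accident} if it starts at a marked vertex. It also has one each time a newly revealed edge leads to a marked vertex, or to a vertex already reached in this round. A \emph{detection} is a failed round whose only accident closes a bad cycle of unmarked vertices. We claim that with high probability the following hold until the first detection.
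\begin{enumerate}
\item Only $\polylog(n)$ vertices are marked.
\item Each component of $\Gamma$ has at most one cycle. Any such cycle consists of 2-color vertices and is not bad.
\item Whenever the first color tried at a node fails, the second succeeds.
\end{enumerate}

We argue by induction on the rounds. With high probability all degrees are at most $\ln n$. Outside $\Gamma$, a round is dominated by subcritical branching processes started from at most $|\Gamma|+1$ vertices. So it colors $O((|\Gamma|+1)\ln n)$ vertices with probability $1-O(n^{-2})$. By item 3, only the at most $K$ failed rounds enlarge $\Gamma$, and item 1 follows.

Since $S\ge\kappa sn/2$, a round that tries a first color has an accident with probability at most $\polylog(n)/n$, and two accidents with probability at most $\polylog(n)/n^2$. Hence with high probability none of these rounds has two. Likewise, none of the at most $K$ rounds that try a second color has any accident besides its marked start. We give up if one of these events fails.

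A failed round that meets a marked vertex now only attaches trees to $\Gamma$, and joins no two of its components. Any other failed round adds a new component with one cycle, namely the cycle of its witness. Only one vertex is reached twice in that round, so this is the vertex whose list became empty, and it had two colors. Thus the cycle consists of 2-color vertices, and it is not bad unless the round is a detection. The round that tries the second color again only attaches trees. Both rounds therefore take place in a colorable graph, and they cannot both fail. Finally, a successful round leaves a 2-color list unchanged unless it colors that vertex. This proves items 2 and 3.

Next we calculate the conditional probability of a detection at a given node. A detection requires a directed path with $i\ge0$ arcs from the chosen literal to a bad cycle of odd length $k\ge3$, all on unmarked vertices. The expected number of such structures is
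\begin{equation}
\label{eq:rate}
(1+o(1))\sum_{i\ge0}\lambda^i\sum_{k=3,5,\ldots}\frac12\Bigl(\frac{s_2n}{3}\Bigr)^{k-1}p^k
=\frac{1+o(1)}{n}\cdot\frac{1}{1-\lambda}\cdot\frac{c\lambda^2}{2(4-\lambda^2)} \enspace .
\end{equation}
Conversely, suppose one such structure with bounded $i$ and $k$ is present. The probability of any accident other than the closing of its cycle is $o(1)$. If there is none, the round is a detection of exactly this structure. These events are disjoint and the series converges geometrically, so~\eqref{eq:rate} is also the probability of a detection.

Let $p_R$ be this conditional probability at the $R$th node. The indicator that there has been no detection so far, divided by $\prod_R(1-p_R)$, is a martingale bounded by a constant depending only on $c$. By (R3) there are $1-\lambda+o(1)$ nodes per colored vertex, which cancels the factor $1/(1-\lambda)$ in~\eqref{eq:rate}. By optional stopping, the search reaches $u^*$ without a detection with probability
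\begin{equation}
\label{eq:nodetect}
\exp\left(-\int_s^{t_1}\dt\,\frac{c\lambda^2}{2(4-\lambda^2)}\right)+O(s^2+K^{-25})+o(1) \enspace .
\end{equation}

Suppose there is a detection. The vertices of its cycle are unmarked, so the cycle was already bad at the ancestor $K$ levels up. Leaving that ancestor's subtree takes more than $K$ backtracks. So if $b^*\le K$, then $u^*$ lies in that subtree and is not colorable. Lemma~\ref{lem:arrival}(iv) then gives $b>2^{\beta_0n}$.

Suppose there is no detection. The instance at $u^*$ is the union of $\Gamma$ and a fresh subcritical random graph on the vertices that have never been colored. With high probability, the marked vertices of this fresh graph lie in distinct tree components, and none of its components has two cycles. By Lemma~\ref{lem:moments}(ii) and symmetry, the probability that one of its cyclic components contains a 2-color vertex is $O(s_2(t_1))$, uniformly as $t_1\to t_0$.

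Outside these exceptional events, a cyclic component at $u^*$ is of one of two kinds. In the first kind, its cycle consists of 2-color vertices and is not bad. It can never become bad, so branching in this component costs at most one backtrack each time. In the second kind, all its vertices have three colors. Its colored part then stays connected, so no uncolored vertex acquires three colored neighbors and no round fails. Hence $b\le K+U$, and $U$ is bounded in probability by Lemma~\ref{lem:arrival}(ii).

Taking $t_1$ close to $t_0$, $s$ small and $K$ large in~\eqref{eq:nodetect} completes the proof.
\qed

\section{Backtracking follows a power law}
\label{sec:power}

We now prove Theorem~\ref{thm:main}. We keep $t_1$ fixed and take $\beta<\beta_0$ sufficiently small. Write the instance at $u^*$ as $F\cup H$, where $F$ consists of the tree components and $H$ contains the other $U$ vertices. A component is \emph{active} if it contains a 2-color vertex.

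The \emph{forest chain} $F_0,F_1,\ldots$ started at a forest $F_0$ is the sequence of instances along the first branch of \rand\ run on $F_0$ alone. Its rounds never fail. We can generate a branch of \rand\ on $F_0\cup H$ by first drawing the forest chain, and then deciding at each node whether the branching vertex lies in $H$ instead.

\subsection{The upper bound}

The upper bound rests on the following observation.

\begin{lemma}
\label{lem:descent}
In a finite binary tree, walk down from the root by tossing fair coins. For $A>1$ and $Q\ge1$, the expected number of visited nodes whose subtrees have between $A$ and $QA$ leaves is at most $2(1+\log_2Q)$.
\end{lemma}

\pf
Each step at least halves the number of leaves with probability at least $1/2$. After $1+\lfloor\log_2Q\rfloor$ such steps within the range, the walk has left it for good.
\qed

\noindent
{\bf Proof of the upper bound in Theorem~\ref{thm:main}(a).}
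By Lemma~\ref{lem:arrival}, we may assume that $\cG$ holds and that $u^*$ is colorable. Condition on the graph and on the search up to $u^*$. By Lemma~\ref{lem:arrival}(ii), it is enough to show that
\begin{equation}
\label{eq:goal}
\Pr[L\le b\le KL]=O(U^4/n) \enspace .
\end{equation}
If $U=0$ then $b=b^*<L$, and if $U>n^{1/4}$ the bound is trivial. So assume $1\le U\le n^{1/4}$.

Follow the path from $u^*$ to the coloring that the search finds. When it branches in $F$, the first color is always kept. It branches in $H$ at most $U$ times. Each time, the first color may lead to a dead end or an uncolorable node, whose subtree is then explored in full and \emph{discarded}. Thus $b-b^*$ is the total number of leaves in at most $U$ discarded subtrees. These subtrees are binary, because the instance at a node with $S=0$ consists of whole components of the original graph, which is colorable.

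Once the forest has fewer than $\delta n$ 2-color vertices, its active components have at most $\eps n/2$ vertices by Lemma~\ref{lem:arrival}(iii). This remains true afterwards, since a new component becomes active only when no other is. Every subtree discarded from then on has at most $2^{\eps n/2+U}$ leaves. These subtrees and $b^*$ together contribute less than $L/2$. So if $L\le b\le KL$, some subtree discarded earlier has its number of leaves in
\[ {\cal I}=[L/(2U),\,KL] \enspace . \]

Fix $i\le U$, and consider the $i$th time the path branches in $H$. Condition on the instance $F_0\cup H_0$ just after the previous such time, or at $u^*$ if $i=1$. Let $\tau\le n$ be the first time the forest chain from $F_0$ has fewer than $\delta n$ 2-color vertices. There are at most $2U$ choices for the branching vertex in $H_0$ and its first color. Fix one that turns $H_0$ into an uncolorable instance $H'$.

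Let $f(F')$ be the probability that the search tree of $F'\cup H'$ has its number of leaves in ${\cal I}$. Given the chain, the path makes our fixed choice after exactly $r<\tau$ forest rounds with probability at most $1/(2\delta n)$. So this choice contributes at most
\begin{equation}
\label{eq:green}
\frac{1}{2\delta n}\,{\rm E}\sum_{r<\tau}f(F_r) \enspace .
\end{equation}

Split the values of $r$ into $O(U)$ blocks of length $\delta n/(2U)$. For the block starting at $r_0$, condition on $F_{r_0}$, and walk randomly down the search tree of $F_{r_0}\cup H'$. The walk follows the forest chain until it branches in $H'$. Whatever the chain does, for each $r<\tau$ in the block the walk reaches $F_r\cup H'$ with probability at least $1/2$. The subtree below it is then a fresh search tree for that instance. By Lemma~\ref{lem:descent}, the expected sum of $f(F_r)$ over these $r$ is at most $4(1+\log_2(2KU))$.

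Thus~\eqref{eq:green} is $O(U\log(2U)/n)$. Summing over the $2U$ choices and the $U$ values of $i$ proves~\eqref{eq:goal}.
\qed

\subsection{The lower bounds}

We use a bad triangle as in~\cite{JM}, but we attach a vertex that controls when it appears. A \emph{trap} is a component consisting of a triangle $xyz$ and one more edge $zw$. The vertices $x$ and $y$ are red-green, $z$ has three colors, and $w$ is red-blue.

The trap is \emph{sprung} if the search first branches in it at $w$, and tries blue first. This leaves a red-green triangle $\Delta$, so the search explores a whole failing subtree, with $N$ leaves, say. It then colors $w$ red. The remaining triangle costs at most one more backtrack, which occurs if the search branches on $z$ and tries green. So if the rest of the instance is a forest and there were no earlier backtracks,
\begin{equation}
\label{eq:bN}
b\in\{N,N+1\} \enspace .
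\end{equation}

Call an isolated edge whose ends have different 2-color lists a \emph{pair}. Write $F(v)$ for the component of $v$ in $F$.

\begin{lemma}
\label{lem:trap}
Suppose the first branch reaches $u^*$ with the vertex counts in Lemma~\ref{lem:JM}. There are constants $\delta_0,\alpha,C>0$ such that, with conditional probability $\Omega(1)$, $H$ is a single trap and
\begin{enumerate}
\item[(F1)] $F$ has at least $\delta_0n$ pairs, and at least $\delta_0n$ isolated vertices with each 2-color list;
\item[(F2)] $\sum_v\e^{\alpha|F(v)|}\le Cn$.
\end{enumerate}
\end{lemma}

\pf
There are $\Theta(n^4)$ possible traps, and each is a component with probability $\Theta(n^{-4})$. Given one, the rest is a subcritical random graph, which is a forest with probability at least some constant $q_0>0$. It satisfies (F1) with high probability by the second moment method. Its component sizes have exponential tails, so by Markov's inequality (F2) fails with probability at most $q_0/2$ if $\alpha$ is small and $C$ is large. The events for different traps are disjoint, so their probabilities add.
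\qed

The next lemma lets us aim at a prescribed scale.

\begin{lemma}
\label{lem:hit}
Let $Y_0\le Y_1\le\cdots\le Y_R$ be a random sequence with $Y_0$ fixed. Suppose that, given the past, each increment is at least $\ln2$ with probability at least $\delta$, and exceeds $x$ with probability at most $C\e^{-\alpha x}$ for all $x$. Then there is an $M=M(\delta,\alpha,C)$ such that, for large $R$ and any $Y\in[Y_0,Y_0+\delta R/2]$, the sequence visits $[Y-M,Y]$ with probability at least $1/2$.
\end{lemma}

\pf
Since $\ln2>1/2$, we have $Y_R>Y$ with probability at least $3/4$ for large $R$. The expected number of steps taken from any interval of length $1$ is at most $2/\delta$. So the probability of a jump from below $Y-M$ to above $Y$ is at most $\sum_{j\ge M}(2/\delta)C\e^{-\alpha j}$. This is at most $1/4$ for large $M$.
\qed

\noindent
{\bf Proof of Theorem~\ref{thm:main}(b).}
We show that some position of $z$ in the vertex order produces the desired $N$.

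Condition on a first branch that reaches $u^*$ as in Lemma~\ref{lem:JM}. Condition also on the relative order of the vertices that are colored or have two colors there. The branch has not used the positions of the remaining 3-color vertices, so these are inserted into the order uniformly at random. Let $\gamma=\delta_0/8$. Name the colors so that at least a third of the first $\gamma n$ 2-color vertices are red-blue.

Now condition on the isomorphism type of the instance, assuming that it is as in Lemma~\ref{lem:trap}. The distribution of the graph is invariant under permutations of vertices with equal lists. So the vertices of $F\cup H$ with a given 2-color list occupy that list's places in the order uniformly at random. With probability $\Omega(1)$, the vertex $w$ is among the first $\gamma n$ 2-color vertices, and neither $x$ nor $y$ is among the first $2\gamma n$. Fix such places for these three vertices, and leave $z$ out of the order for now.

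The search first branches in the trap at $w$, and springs it with probability $1/2$. Condition on this, on the order before $w$, and on the forest $F'$ at that moment. Let $v_1,\ldots,v_{\gamma n}$ be the vertices that follow $w$ in the order. Consider the search tree of $F'$ in which we stop at a node as soon as no 2-color vertex comes at or before $v_r$. Let $Z_r$ be its number of leaves, with $Z_0=1$. If $z$ is inserted just after $v_r$, the search branches on $z$ at each of these leaves, and both colors fail. In that case $N=2Z_r$.

The number $Z_r$ is determined by $v_1,\ldots,v_r$. It is the product of the corresponding numbers for the components of $F'$, because the next branching vertex within a component depends only on that component. Hence
\[ 1\le Z_r/Z_{r-1}\le3^{|F(v_r)|} \enspace , \]
and this ratio is exactly $2$ if $v_r$ is an isolated 2-color vertex of $F$.

Reveal $v_1,v_2,\ldots$ in turn. At least $\delta_0n/2$ isolated vertices with each 2-color list remain unrevealed throughout. So, given the past, $v_r$ is an isolated 2-color vertex with probability $\Omega(1)$, and it is any particular vertex with probability $O(1/n)$. By (F2), Lemma~\ref{lem:hit} applies to $Y_r=\ln(2Z_r)$ with $R=\gamma n/2$ and $Y=\ln L$, provided $\beta$ is small.

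With probability at least $1/2$, then, $2Z_r$ visits $[\e^{-M}L,L]$. A bounded number of consecutive doublings, which occur with probability $\Omega(1)$, bring it into $[L,2L)$. The position of $z$ is uniform and independent of all this, so it is the required position with probability at least $1/n$. The claim follows from~\eqref{eq:bN}.
\qed

For \rand, the number of leaves is still random once the instance is known. For a forest $F$, let $N(F)$ be the number of leaves in the search tree of $F\cup\Delta$. Let $Z(F)$ be the number of list colorings of the active components of $F$, and put
\[ \rho(F)=\frac{\ex{N(F)}}{Z(F)} \enspace . \]
When we branch in $F$, the values of $Z$ at the two children add up to $Z(F)$. Branching in $\Delta$ gives two dead ends. It follows that $N(F)\le2Z(F)$. Call a component \emph{small} if it has at most $\sqrt{\ln n}$ vertices.

\begin{lemma}
\label{lem:size}
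Fix $\delta>0$. The following hold uniformly over forests $F$ on at most $n$ vertices that satisfy (F2) and have at least $\delta n$ isolated 2-color vertices.
\begin{enumerate}
\item[(i)] $n^{-O(1)}\le\rho(F)\le2$.
\item[(ii)] A round in a small component changes $\rho$ by a factor $1+O(n^{-1/3})$.
\item[(iii)] With high probability, $N(F)=(1+o(1))\rho(F)Z(F)$.
\end{enumerate}
\end{lemma}

\pf
Grow the tree in continuous time, with each node branching on each of its 2-color vertices at rate $1$. Let $m_F(s)$ be the expected number of nodes alive at time $s$ when $\Delta$ is absent; nodes with no 2-color vertex stay alive forever. This is the expectation of $2^j$, where $j$ is the number of branchings by time $s$ along a random line of descent. Along such a line the components evolve independently, so $m_F$ is a product over the components of $F$. Each factor is nondecreasing, and an isolated 2-color vertex contributes $2-\e^{-s}$. The triangle kills each node at rate $3$, leaving two dead ends, so
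\begin{equation}
\label{eq:laplace}
\ex{N(F)}=6\int_0^\infty{\rm d}s\,\e^{-3s}m_F(s) \enspace .
\end{equation}
In a forest $E$ with at most $k$ vertices, each coloring is reached after at most $k$ branchings, each occurring at rate at least $1$. Therefore
\begin{equation}
\label{eq:poisson}
\Pr[{\rm Poisson}(s)\ge k]\le \frac{m_E(s)}{Z(E)}\le1 \enspace .
\end{equation}

(i) By (F2), all components have $O(\ln n)$ vertices. Applying~\eqref{eq:poisson} to each of them gives $m_F(s)\ge Z(F)/2$ once $s$ exceeds a large multiple of $\ln n$. Now use~\eqref{eq:laplace}.

(ii) Let $F^\circ$ be $F$ without the small component. Let $E$ be that component, or what remains of it after the round. By~\eqref{eq:laplace}, $\rho(F^\circ\cup E)/\rho(F^\circ)$ is the average of $m_E(s)/Z(E)$ under the density proportional to $\e^{-3s}m_{F^\circ}(s)$. Put $s_0=(\ln n)/2$. The isolated vertices give $m_{F^\circ}(s_0+1)/m_{F^\circ}(s_0)\ge\e^{\Omega(\sqrt n)}$, so this density has mass $\e^{-\Omega(\sqrt n)}$ on $[0,s_0]$. For $s\ge s_0$, \eqref{eq:poisson} gives $m_E(s)/Z(E)\ge1-n^{-1/2+o(1)}$. This proves (ii).

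(iii) Let $d=\ln^2n$. Call a node at depth $d$ \emph{good} if all the branching vertices above it lie in small components of the forest, and at least $\delta d/4$ of them are isolated. At every node down to depth $d$, at least $\delta n/2$ isolated 2-color vertices remain. So the branching vertex is isolated with probability at least $\delta/2$. By (F2), it lies in $\Delta$ or in a component that is not small with probability $O(\e^{-\alpha\sqrt{\ln n}})$.

It follows that a walk choosing children in proportion to $Z$ reaches a good node with probability $1-o(1)$. In other words, the sum of $Z(u)$ over good nodes $u$ has expectation $(1-o(1))Z(F)$. Since this sum never exceeds $Z(F)$, it is $(1-o(1))Z(F)$ with high probability.

Given the first $d$ levels, the leaf counts $N(u)$ below the good nodes are independent. By (ii), their means are $(1+o(1))\rho(F)Z(u)$. By (i), each satisfies
\[ N(u)\le2Z(u)\le2^{1-\delta d/4}Z(F)=o(\rho(F)Z(F)) \enspace . \]
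Chebyshev's inequality now gives $N(F)\ge(1-o(1))\ex{N(F)}$ with high probability. A nonnegative variable with this property is also at most $1+o(1)$ times its mean with high probability.
\qed

\noindent
{\bf Proof of the lower bound in Theorem~\ref{thm:main}(a).}
By Lemmas~\ref{lem:JM} and~\ref{lem:trap}, with probability $\Omega(1)$ the search reaches $u^*$ without backtracking, and the instance there is a trap together with a forest $F_0$ satisfying (F1) and (F2). Fix such an instance, and take $\beta<\delta_0$. We show that springing the trap at a suitable time produces the desired $N$.

Run the forest chain until the first time $r_0$ at which $\ln Z(F_{r_0})\le\ln L+\ln^2n$. Initially $Z(F_0)\ge2^{\delta_0n}$. Branching on $v$ decreases $\ln Z$ by at most $|F_0(v)|\ln3=O(\ln n)$. Hence
\[ \ln Z(F_{r_0})=\ln L+\ln^2n-O(\ln n) \enspace . \]

Every $F_r$ inherits (F2). By the Cauchy-Schwarz inequality, if $F_r$ has $S$ 2-color vertices then its active components have $O(\sqrt{Sn})$ vertices. Since $Z(F_r)\ge2^{\eps n}$ for $r\le r_0$, we have $S=\Omega(n)$ at all these times. So each isolated vertex or pair is removed with probability $O(1/n)$ per round. There are at most $n$ rounds, and comparison with the empty bins left by $n$ balls thrown into $\Omega(n)$ bins shows the following. With high probability, $F_{r_0}$ still has $\Omega(n)$ isolated 2-color vertices and $\Omega(n)$ pairs. Condition on the chain up to $r_0$ and assume this holds. It continues to hold for the next $\ln^3n$ rounds.

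Our target for $\ln Z$ is
\[ Y^*=\ln\frac{L\sqrt K}{\rho(F_{r_0})} \enspace . \]
By Lemma~\ref{lem:size}(i), $\ln Z(F_{r_0})-Y^*=\ln^2n+O(\ln n)$. In each of the next $\ln^3n$ rounds, with probability $\Omega(1)$ we color an isolated vertex, which divides $Z$ by exactly $2$. Also with probability $\Omega(1)$ we give one end of a pair the color common to its two lists, which divides $Z$ by exactly $3$. Since $\ln3/\ln2$ is irrational, there is a constant $M'$ such that every number at least $M'$ is within $(\ln K)/4$ of $i\ln2+j\ln3$ for some integers $i,j\ge0$.

By (F2), Lemma~\ref{lem:hit} applies to $-\ln Z(F_r)$, starting at $r_0$, with $R=(\ln^3n)/2$. So with probability at least $1/2$, the value $\ln Z(F_r)$ visits $[Y^*+M',\,Y^*+M'+M]$. A bounded sequence of divisions by $2$ and $3$, which has probability $\Omega(1)$, then brings it within $(\ln K)/4$ of $Y^*$.

By (F2) again, with high probability all of these at most $\ln^3n$ rounds take place in small components. Then $\rho$ changes by a factor $1+o(1)$, by Lemma~\ref{lem:size}(ii). So with probability $\Omega(1)$ the chain has a time $r\le r_0+\ln^3n$ at which
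\[ (1-o(1))K^{1/4}L\le\rho(F_r)Z(F_r)\le(1+o(1))K^{3/4}L \enspace . \]

Given such a chain, we have $S=\Omega(n)$ up to time $r$. The search therefore avoids the trap for $r$ rounds with probability at least $(1-O(1/n))^n=\Omega(1)$. It then springs the trap with probability at least $1/(2n)$. By Lemma~\ref{lem:size}(iii) and~\eqref{eq:bN}, this gives $L\le b\le KL$ with high probability. The proof of Theorem~\ref{thm:main} is complete.
\qed

\section{Discussion}
\label{sec:dis}

For $1<c<c^*$, algorithm \rand\ has two typical behaviors. With probability about $\e^{-\nu}$ it backtracks a bounded number of times. Otherwise it creates an odd cycle with identical lists and takes exponential time. Each round in a linear range has a chance of order $1/n$ of creating such a cycle, and each scale of $b$ in our range corresponds on average to a constant number of rounds. This is the source of the exponent $1$, as Jia and Moore anticipated.

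Comparing~\eqref{eq:nu} with their formula for $-\ln P_c(0)$, the factor $1/(1-\lambda)$ in their integrand becomes $1/(2-\lambda)$ in ours. The singularity of $P_c(0)$ at $c^*$ therefore comes entirely from failures that a single backtrack repairs.

Several questions remain. Our estimates concern bins, and we make no claim about $P_c(b)$ at an individual integer $b$. Our constant $\beta$ comes from the period after the uncolored graph has broken up, and it need not mark the true cutoff. Reaching that cutoff would require control of the search tree while a giant component remains. For \ord, at most $2n/M$ of the bins $[2^k,2^{k+1}]$ can have probability above $M/n$, so our lower bound has the right order at most scales, but we have not proved a matching upper bound at every scale. Finally, it would be interesting to find the shape of the distribution for $c$ between $c^*$ and the colorability threshold.

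\end{document}
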